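\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A level--rank duality for Demazure modules]{A level--rank duality for Demazure modules and excellent filtrations in higher rank}
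\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the graded character of every stable Demazure module of the current algebras $\lie{sl}_n[t]$ and $\lie{sp}_{2n}[t]$, for all ranks, levels and highest weights. At level $\ell$ the graded multiplicities of irreducible modules are given by the $q$--analogue of Kostant's formula for the Howe dual group, in which only the short roots of height at least $\ell$ (resp.\ $2\ell$) are kept. The formula comes from a realization of the Demazure module by equivariant polynomial functions on a space of nilpotent matrices. We deduce a product formula for the graded multiplicities in excellent filtrations away from the walls of the dual Weyl chamber. We also show that the existence theorem for excellent filtrations of $\lie{sl}_2[t]$ fusion products fails in higher rank at every level $m\ge2$, and that no level, chosen independently of the rank, provides such filtrations for all tensor products of two local Weyl modules.
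\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the family of stable Demazure modules $D(\ell,\lambda)$ of a current algebra $\lie g[t]$, indexed by a level $\ell\ge1$ and a dominant weight $\lambda$, together with the modules that can be filtered by Demazure modules of one level. Such a filtration is called excellent, or a Demazure flag. For $\lie g=\lie{sl}_2$ the theory is well developed. A fusion product has a level $m$ flag as soon as $m$ is at least the highest weight of each factor \cite{CSSW14}, and the multiplicities are related to Chebyshev polynomials and mock theta functions \cite{BCSV16,BOZ26}. Biswal and Kus \cite{BK21} expressed the graded multiplicities through admissible Dyck paths, and they raised the problem of computing them in higher rank.

In simply laced type a Demazure module has a flag of every higher level \cite{Jo06,Na12} (see \cite{Ka22} for twisted types), and the multiplicities can be read off from crystals \cite{Jo03}. These multiplicities are the coefficients of a character in the basis of Demazure characters, so an explicit theory has to start from that basis. Demazure characters can be computed recursively, but as far as we know closed formulas in arbitrary rank have been found only in special cases:
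\begin{itemize}
\item At level one, and for local Weyl modules, one obtains specialized Macdonald polynomials \cite{Sa00,CL06}. The dualities of Howe type for this case are studied in \cite{GILL26}.
\item If $\lambda$ is $\ell$ times a coweight, the module is a fusion product of Kirillov--Reshetikhin modules \cite{FoL07}, and in type $A$ one obtains parabolic Kostka polynomials \cite{Sh02}.
\item Level two in type $A$ was settled by Biswal, Chari, Shereen and Wand \cite{BCSW21}.
\end{itemize}
We solve this problem for all levels and all weights when $\lie g$ is $\lie{sl}_n$ or $\lie{sp}_{2n}$.

Regard $\lambda$ as a partition with at most $L$ columns. Let $G$ be $GL_L$ in the first case and $Sp_{2L}$ in the second, and let $\widehat\lambda$ be the weight of $G$ attached to $\lambda$ by skew Howe duality. For $\lie{sl}_n$ it is the conjugate partition. Let $\Sigma$ be the set of short positive roots of $G$ of height at least $\ell$ (resp.\ $2\ell$), all roots of $GL_L$ being short. Our main theorem (Theorem~\ref{main}) gives
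\begin{equation}\label{introformula}
\sum_{p\ge0}\,[D(\ell,\lambda)[p]:V(\mu)]\,q^p=\sum_{w\in W}\sgn(w)\,\mathcal P\big(w(\widehat\mu+\rho)-\widehat\lambda-\rho\big),
\end{equation}
where $W$ is the Weyl group of $G$ and $\mathcal P$ is the $q$--analogue of Kostant's partition function formed with the roots in $\Sigma$. Thus the level becomes a bound on heights in the dual root system. The theorem also identifies the module itself: $D(\ell,\lambda)$ is a space of equivariant polynomial functions of a nilpotent matrix $X$, with values in an exterior algebra, and $t$ acts through $X$.

Sums like the right hand side of \eqref{introformula} were introduced by Panyushev \cite{Pa10} and by Chen and Haiman \cite{Ch10}. For $GL_L$ they are the Schur coefficients of Catalan functions \cite{BMPS19}. Blasiak, Morse and Pun \cite{BMP24} proved that Catalan functions are generalized Demazure characters of $\widehat{\lie{sl}}_L$, and Kato \cite{Ka23} gave a geometric version of this. In their work the set of roots determines Weyl group elements and the partition determines the levels. In ours the two roles are exchanged and the affine algebra is the dual one. The result may be viewed as a finite form of the level--rank duality of \cite{Fr82,Ha89}.

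The proof has two steps. First we use classical invariant theory and a Fock space to reduce the theorem to a statement on line bundles over certain homogeneous vector bundles $Z_1\supset Z_2\supset\cdots$ on the flag variety of $G$: their higher cohomology vanishes and their sections are generated in degree zero. Then we prove this statement. The main point is that $Z_{k+1}$ maps birationally onto the minimal log canonical centre of a log canonical model of $Z_k$, which allows us to extend sections from $Z_{k+1}$ to $Z_k$.

The main theorem has the following consequences.
\begin{itemize}
\item[(i)] The dimension of every stable Demazure module of type $A$ or $C$ is a coefficient of an explicit Laurent polynomial. In type $A$ its graded character is the conjugate of a Catalan function (see Corollary~\ref{decomp}).
\item[(ii)] Away from the walls of the dominant chamber of $G$, the graded multiplicities from level $\ell$ to level $m$ count partitions of $\widehat\mu-\widehat\lambda$ into short roots whose heights lie in an interval (see Theorem~\ref{stable}).
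\item[(iii)] The existence theorem of \cite{CSSW14} does not extend to $\lie{sl}_n$. For each $m\ge2$ and all large $n$ there is a fusion product of irreducible modules of level two without a level $m$ flag (see Theorem~\ref{noflag}).
\item[(iv)] For $\lie{sl}_2$, Blanton \cite{Bl17} conjectured that a tensor product of Demazure modules of levels $\ell_1,\ell_2$ has a flag of level $\ell_1+\ell_2$; see \cite{SK23} for local Weyl modules. For $\lie{sl}_n$ this is false, and it remains false if $\ell_1+\ell_2$ is replaced by any larger number independent of $n$ (see Theorem~\ref{noflag}).
\end{itemize}
Two limitations should be noted. Near the walls we obtain the flag multiplicities only as the quotient of two explicit unitriangular matrices. Also, the orthogonal and exceptional Lie algebras are not covered (see Remark~\ref{kappa}).

Section~\ref{sec2} fixes the notation for Demazure modules and their flags, and Section~\ref{sec3} introduces the dual model. In Section~\ref{sec4} we state the main theorem and derive its consequences. Section~\ref{sec5} proves the main theorem from a geometric result, which is established in Section~\ref{sec6}.

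\section{Demazure modules and excellent filtrations}\label{sec2}
This section collects the definitions and known facts about current algebras that we need.

\subsection{}
We work over $\bc$. Throughout, $\lie g$ is either $\lie{sl}_n$ (type $A$) or $\lie{sp}_{2n}$ (type $C$), and we put $r=1$ in type $A$ and $r=2$ in type $C$. A partition $\lambda$ with at most $n$ parts defines a dominant weight, in which a column of length $c$ contributes the fundamental weight $\omega_c$. We write $V(\lambda)$ for the irreducible module and $\lambda'$ for the conjugate partition. The \emph{level} of $V(\lambda)$ is the value of $\lambda$ on the coroot of the highest root. It equals $\lambda_1-\lambda_n$ in type $A$ and $\lambda_1$ in type $C$.

Characters are Laurent polynomials in $x_1,\dots,x_n$. In type $A$ we have $\omega_n=0$, but we only ever compare partitions of the same size, and we take $\ch V(\lambda)$ to be the Schur polynomial $s_\lambda$. For a finite--dimensional graded $\lie g[t]$--module $M=\bigoplus_pM[p]$ we set $\ch_qM=\sum_pq^p\ch M[p]$.

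\subsection{}
Let $\widehat{\lie g}$ be the untwisted affine Lie algebra of $\lie g$. Given $\ell\ge1$ and $\lambda$, there is an irreducible integrable highest weight $\widehat{\lie g}$--module of level $\ell$ containing an extremal weight vector $v$ whose weight for $\lie g$ is $\lambda$. The \emph{stable Demazure module} is
$$D(\ell,\lambda)=\mathbf U(\lie g[t])\,v,$$
graded so that $v$ has degree zero. In type $A$ the module $D(1,\lambda)$ is the local Weyl module $W_{\rm loc}(\lambda)$ \cite{CL06}.

The character $\ch_qD(\ell,\lambda)$ is $\ch V(\lambda)$ plus a $\bz[q]$--combination of characters of smaller highest weight. So for fixed $m$ every $\bz[q]$--combination $\chi$ of characters has a unique expansion
$$\chi=\sum_\mu\,[\chi:D(m,\mu)]_q\ \ch_qD(m,\mu).$$
A \emph{level $m$ flag}, or excellent filtration, of a graded module $M$ is a filtration by graded submodules whose quotients are grade shifts of modules $D(m,\mu)$. If one exists, then $[\ch_qM:D(m,\mu)]_q$ is the graded multiplicity of $D(m,\mu)$ in the flag, and in particular it has non--negative coefficients. Following \cite{BK21} we write
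$$\mathcal V^{\ell\to m}_{\lambda,\mu}(q)=[\ch_qD(\ell,\lambda):D(m,\mu)]_q,\qquad m\ge\ell .$$

\subsection{}\label{cssw}
The fusion product $V(\lambda^1)*\cdots*V(\lambda^s)$ of \cite{FL99} is a graded $\lie g[t]$--module, constructed from a choice of $s$ distinct complex parameters. We use only that, as a $\lie g$--module, it is the tensor product of its factors. The starting point of \cite{BK21} is the following result \cite[Theorem 3.3]{CSSW14}.
\begin{prop}
For $\lie g=\lie{sl}_2$, a fusion product of irreducible modules has a level $m$ flag if and only if each factor has level at most $m$.\hfill\qed
\end{prop}

\section{The dual group and its nilpotent matrices}\label{sec3}
We now define the modules and the polynomials that will be compared with Demazure modules and their characters.

\subsection{}
Fix $L\ge1$, put $N=rL$, and let $U$ be a vector space with basis $u_1,\dots,u_N$. In type $A$ let $G=GL(U)$ and $\lie p=\End U$. In type $C$ give $U$ the symplectic form
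\begin{equation}\label{form}
(u_i,u_j)=(-1)^i\delta_{i+j,N+1},
\end{equation}
let $G=Sp(U)$, and let $\lie p\cong\bigwedge^2U$ be the space of self--adjoint endomorphisms of $U$. In both cases $G$ acts on $\lie p$ by conjugation.

Let $B\subset G$ be the group of upper triangular matrices and $\epsilon_i$ the weight of $u_i$. In type $C$ we have $\epsilon_{N+1-i}=-\epsilon_i$. Weights are written as vectors in $\bz^L$ in the basis $\epsilon_1,\dots,\epsilon_L$. We denote by $\alpha_i=\epsilon_i-\epsilon_{i+1}$ the simple roots, by $W$ the Weyl group, by $\rho$ the half sum of the positive roots and by $V_G(\eta)$ the irreducible module of highest weight $\eta$. We write $\eta\preceq\nu$ if $\nu-\eta$ is a sum of positive roots.

The matrix position $(i,j)$ has weight $\epsilon_i-\epsilon_j$, and for $i<j$ this is a root of height $j-i$. The non--zero weights of $\lie p$ are the short roots, each with multiplicity one. For $k\ge1$ set
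$$\lie p_k=\{X\in\lie p: X_{ij}=0\text{ unless }j-i\ge k\},\qquad \Sigma_k=\{\alpha\text{ a short root}:\ \hgt\alpha\ge k\}.$$
Then $\lie p_k$ is $B$--stable and $\Sigma_k$ is its set of weights.

\subsection{}\label{howe}
Let $e_1,\dots,e_n$ be the standard basis of $\bc^n$ and put
$$H=\bc^n\otimes U,\qquad E=H\oplus H^*,\qquad \cF=\textstyle\bigwedge H.$$
The space $E$ has a natural symmetric form, and its Clifford algebra is $\End\cF$. Thus $\cF$ is the spin module of $\lie{so}(E)$. It is also a $G$--module in the obvious way.

For $a\in\lie g$, $X\in\lie p$ and $s\ge0$ we define an element $a\otimes X^s$ of $\lie{so}(E)$. In type $A$ we use the inclusion $\lie{gl}(H)\subset\lie{so}(E)$. In type $C$ we regard $\bc^n$ as a Lagrangian subspace of the natural module $\bc^{2n}$, so that $E=\bc^{2n}\otimes U$ with the product of the two symplectic forms. The operator $a\otimes X^s$ is then skew because $X^s$ is self--adjoint. In either type, $a\otimes t^s\mapsto a\otimes X^s$ makes $\cF$ a $\lie g[t]$--module, which we denote by $\cF_X$.

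\emph{From now on all partitions have at most $n$ rows and at most $L$ columns.} Set
$$\widehat\lambda=(\lambda'_1,\dots,\lambda'_L)\ \text{ in type }A,\qquad \widehat\lambda=(n-\lambda'_L,\dots,n-\lambda'_1)\ \text{ in type }C.$$
These are exactly the dominant weights of $G$ with all entries between $0$ and $n$. Skew Howe duality \cite{Ho95} states that, as a module for $\lie g$ and $G$,
\begin{equation}\label{skewhowe}
\cF\cong\bigoplus_\lambda V(\lambda)\otimes V_G(\widehat\lambda).
\end{equation}
The joint highest weight vector $v_\lambda$ of the summand indexed by $\lambda$ is the exterior product of the vectors $e_c\otimes u_i$ with $1\le c\le n$ and $1\le i\le N-L+\lambda_c$. The character of $\cF$ is
$$\Omega=\prod_{c=1}^n\prod_{i=1}^L(1+x_cz_i)\ \text{ in type }A,\qquad \Omega=\prod_{c=1}^n\prod_{i=1}^L(x_c+x_c^{-1}+z_i+z_i^{-1})\ \text{ in type }C.$$

\subsection{}
Letting $X$ vary in $\lie p_k$ produces a graded module.
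\begin{defn}
Let $M_k(\lambda)$ be the space of polynomial maps $f:\lie p_k\to\cF$ such that
$$b\cdot f(X)=\widehat\lambda(b)\,f(bXb^{-1})\qquad\text{for all }b\in B,\ X\in\lie p_k.$$
We grade it by polynomial degree and let $\lie g[t]$ act by
$$\big((a\otimes t^s)f\big)(X)=(a\otimes X^s)\,f(X).$$
\end{defn}
The action preserves the equivariance condition, since $b(a\otimes X^s)b^{-1}=a\otimes(bXb^{-1})^s$. The constant map with value $v_\lambda$ belongs to $M_k(\lambda)$, and we denote it again by $v_\lambda$.

\subsection{}\label{triang}
Let $\mathcal R$ be the ring of formal power series over $\bz[q]$ in the monomials $z^{-\alpha_i}$. For $f\in\mathcal R$ and a weight $\eta$, let
$$\langle f\rangle_\eta=[z^\eta]\,\Omega f$$
be the coefficient of $z^\eta$ in $\Omega f$. Clearly $\langle z^{-\beta}f\rangle_\eta=\langle f\rangle_{\eta+\beta}$. Define $\mathcal P_k(\beta)\in\bz[q]$ and $K_k\in\mathcal R$ by
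$$\sum_\beta\mathcal P_k(\beta)z^{-\beta}=\prod_{\alpha\in\Sigma_k}\frac1{1-qz^{-\alpha}},\qquad K_k=\frac{\prod_{\alpha>0}(1-z^{-\alpha})}{\prod_{\alpha\in\Sigma_k}(1-qz^{-\alpha})}.$$
For a dominant weight $\nu$ and an arbitrary weight $\eta$ put
$$\lie m^k_{\nu,\eta}(q)=\sum_{w\in W}\sgn(w)\,\mathcal P_k\big(w(\nu+\rho)-\eta-\rho\big).$$
\begin{lem}
We have $\langle K_k\rangle_\eta=\sum_\mu\lie m^k_{\widehat\mu,\eta}(q)\ch V(\mu)$. Moreover $\lie m^k_{\nu,\nu}=1$, and $\lie m^k_{\nu,\eta}=0$ unless $\eta\preceq\nu$.
\end{lem}
\begin{proof}
The first statement follows from \eqref{skewhowe} and the Weyl character formula for $G$. The others hold because $w(\nu+\rho)\preceq\nu+\rho$, with equality only for $w=1$.
\end{proof}

\section{The main results}\label{sec4}
Here we state the main theorem. Its applications, which occupy the rest of the section, use only part (2).

\subsection{}
Recall that $L$ may be any positive integer with $L\ge\lambda_1$.
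\begin{thm}\label{main}
Let $\lie g$ be $\lie{sl}_n$ or $\lie{sp}_{2n}$, let $\ell\ge1$, and let $\lambda$ be a partition.
\begin{enumerate}
\item There is an isomorphism of graded $\lie g[t]$--modules $D(\ell,\lambda)\cong M_{r\ell}(\lambda)$.
\item We have
$$\ch_qD(\ell,\lambda)=\langle K_{r\ell}\rangle_{\widehat\lambda}=[z^{\widehat\lambda}]\ \ \Omega\cdot\frac{\prod_{\alpha>0}(1-z^{-\alpha})}{\prod_{\alpha\in\Sigma_{r\ell}}(1-qz^{-\alpha})}.$$
\end{enumerate}
\end{thm}
We prove this in Section~\ref{sec5}.
\begin{example}
Let $\lie g=\lie{sl}_3$, $\ell=3$, $\lambda=(5,1)$ and $L=5$. Then $\widehat\lambda=(2,1,1,1,1)$ and $\Sigma_3=\{\epsilon_1-\epsilon_4,\ \epsilon_1-\epsilon_5,\ \epsilon_2-\epsilon_5\}$. We find
$$\ch_qD(3,\lambda)=s_{51}+q\,(s_{42}+s_{411})+q^2s_{321}.$$
Next let $\lie g=\lie{sp}_4$, $\ell=1$, $\lambda=(2,2)$ and $L=2$. Then $\widehat\lambda=(0,0)$ and $\Sigma_2=\{\epsilon_1+\epsilon_2\}$. The weights $(0,0),(1,1),(2,2)$ contribute $V(2\omega_2)$, $V(2\omega_1)$, $V(0)$ in degrees $0,1,2$.
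\end{example}

\subsection{}\label{decomp}
Combining Theorem~\ref{main} with Lemma~\ref{triang}, and then setting $q$ and the $x_c$ equal to $1$, we obtain the following.
\begin{cor}
The graded multiplicity of $V(\mu)$ in $D(\ell,\lambda)$ is $\lie m^{r\ell}_{\widehat\mu,\widehat\lambda}(q)$. The dimension of $D(\ell,\lambda)$ is the coefficient of $z^{\widehat\lambda}$ in
\begin{align*}
&\prod_{i=1}^L(1+z_i)^n\prod_{0<j-i<\ell}(1-z_j/z_i)&&\text{in type }A,\\
&\prod_{i=1}^L(2+z_i+z_i^{-1})^n\prod_{\alpha>0,\ \alpha\notin\Sigma_{2\ell}}(1-z^{-\alpha})&&\text{in type }C.
\end{align*}
\end{cor}
\begin{rem}
In type $A$ the corollary says that $\ch_qD(\ell,\lambda)$ is obtained from the Catalan function with root ideal $\Sigma_\ell$ and weight $\lambda'$ by conjugating all Schur functions and restricting to $n$ variables. The tableau rule of \cite{BMP24} for Catalan functions therefore gives a positive formula for the graded decomposition of every $D(\ell,\lambda)$. In both types the matrix $\mathbf K_\ell=(\lie m^{r\ell}_{\widehat\mu,\widehat\lambda})_{\lambda,\mu}$ is unitriangular, and the matrix $(\mathcal V^{\ell\to m}_{\lambda,\mu})_{\lambda,\mu}$ equals $\mathbf K_\ell\mathbf K_m^{-1}$.
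\end{rem}

\subsection{}\label{coeff}
Call a pair of partitions $(\lambda,\mu)$ \emph{separated} if $\widehat\lambda\preceq\widehat\mu$ and every weight $\eta$ with $\widehat\lambda\preceq\eta\preceq\widehat\mu$ is dominant. For a fixed difference $\widehat\mu-\widehat\lambda$ this holds once $\widehat\lambda$ is far enough from the walls. In type $A$, if the difference is $\sum_ik_i\alpha_i$, the condition reads $\lambda'_i-\lambda'_{i+1}\ge k_{i-1}+k_{i+1}$ for $1\le i<L$, where $k_0=k_L=0$.
\begin{prop}
Let $(\lambda,\mu)$ be separated and $f\in\mathcal R$. Then $[\langle f\rangle_{\widehat\lambda}:D(m,\mu)]_q$ is the coefficient of $z^{\widehat\lambda-\widehat\mu}$ in $f/K_{rm}$.
\end{prop}
\begin{proof}
Write $f/K_{rm}=\sum_{\beta\succeq0}g_\beta z^{-\beta}$. Then
$$\langle f\rangle_{\widehat\lambda}=\sum_{\beta\succeq0}g_\beta\,\langle K_{rm}\rangle_{\widehat\lambda+\beta},$$
and only finitely many terms are non--zero. By Lemma~\ref{triang} and Theorem~\ref{main}, each $\langle K_{rm}\rangle_\eta$ is a combination of the characters $\ch_qD(m,\nu)$ with $\eta\preceq\widehat\nu$. Hence only the terms with $\eta=\widehat\lambda+\beta\preceq\widehat\mu$ can contribute to the coefficient of $\ch_qD(m,\mu)$. Such an $\eta$ is dominant by assumption, and $\eta\preceq\widehat\mu$ then forces its entries to lie between $0$ and $n$. So $\eta=\widehat\nu$ for a partition $\nu$, and $\langle K_{rm}\rangle_\eta=\ch_qD(m,\nu)$. The only contribution comes from $\beta=\widehat\mu-\widehat\lambda$.
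\end{proof}
Taking $f=K_{r\ell}$ gives our formula for graded multiplicities.
\begin{thm}\label{stable}
If $m\ge\ell$ and $(\lambda,\mu)$ is separated, then
$$\mathcal V^{\ell\to m}_{\lambda,\mu}(q)=[z^{\widehat\lambda-\widehat\mu}]\prod_{\substack{\alpha\ \mathrm{short}\\ r\ell\le\hgt\alpha<rm}}\frac1{1-qz^{-\alpha}}.$$
Thus the coefficient of $q^p$ is the number of ways to write $\widehat\mu-\widehat\lambda$ as an unordered sum of $p$ short roots with heights in $\{r\ell,\dots,rm-1\}$.\hfill\qed
\end{thm}
\begin{example}
In type $A$ let $(\lambda,\mu)$ be separated with $\widehat\mu-\widehat\lambda=\epsilon_1-\epsilon_L$, so that one box moves from the last column to the first. Then $\mathcal V^{\ell\to m}_{\lambda,\mu}(q)$ counts the paths from $1$ to $L$ with steps in $\{\ell,\dots,m-1\}$ by their number of steps.
\end{example}

\subsection{}
Proposition~\ref{coeff} also detects modules that have no flag. The next theorem should be compared with Proposition~\ref{cssw}. It holds for every choice of the fusion parameters.
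\begin{thm}\label{noflag}
Fix $m\ge2$ and $\ell_1,\ell_2\ge1$. For all sufficiently large $n$, each of the following classes contains an $\lie{sl}_n[t]$--module which has no level $m$ flag:
\begin{enumerate}
\item fusion products of two irreducible modules of level $m$;
\item fusion products of irreducible modules of level two;
\item tensor products $D(\ell_1,\lambda^1)\otimes D(\ell_2,\lambda^2)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L=2p$. Write $y_i=z_{i+1}/z_i$ and $y_{ij}=y_i\cdots y_{j-1}$, with $i<j$ understood in all sums and products below. Choose a decomposition $\{1,\dots,L\}=C_1\sqcup\cdots\sqcup C_s$, and write $i\sim j$ if $i$ and $j$ lie in the same part. Given $\lambda$, let $\lambda^c$ be the partition whose columns are the $\lambda'_i$ with $i\in C_c$. If all column lengths lie strictly between $0$ and $n$, then $V(\lambda^c)$ has level $|C_c|$.

In each case below, the character of the module (at $q=1$ for fusion products) is $\langle f\rangle_{\widehat\lambda}$ for a series $f$ independent of $\lambda$ and $n$. It is enough to find a negative coefficient of $g=f/K_m$ (again at $q=1$ for fusion products). Indeed, suppose that one occurs at $z^{-\beta}$. Choose $\lambda$ so that $\lambda'_L$ and all differences $\lambda'_i-\lambda'_{i+1}$ are large. For every large $n$ we then have $\widehat\lambda+\beta=\widehat\mu$ with $(\lambda,\mu)$ separated, and Proposition~\ref{coeff} excludes a flag.

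The terms of $g$ of degree one in $y_p$ add up to $g_0S$, where $g_0=g|_{y_p=0}$ and $S$ is a polynomial. We will find positive real values of the variables at which the series $g_0$ converges absolutely to a positive number while $S<0$. This forces a negative coefficient.

\textit{Case 1: fusion products.} Since $\Omega$ is a product over the indices $i$, we have $\prod_cs_{\lambda^c}=\langle f\rangle_{\widehat\lambda}$ with $f=\prod_{i\sim j}(1-y_{ij})$. At $q=1$ we get
$$g=\frac{\prod_{i\sim j}(1-y_{ij})}{\prod_{j-i<m}(1-y_{ij})},\qquad S=\sum_{\substack{i\le p<j\\ j-i<m}}y_{ij}-\sum_{\substack{i\le p<j\\ i\sim j}}y_{ij}.$$
Set all $y_i$ equal to $y\in(0,1)$. Then $g_0$ converges absolutely and is positive. The first sum in $S$ has at most $\binom m2$ terms. If the second has more, then $S<0$ for $y$ close to $1$.

For (1), take $p=m$ and let $C_1,C_2$ be the odd and the even indices. The second sum has $\lfloor m^2/2\rfloor>\binom m2$ terms. For (2), take $p=\binom m2+1$ and $C_c=\{c,c+p\}$ for $1\le c\le p$. The second sum has $p$ terms.

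\textit{Case 2: tensor products.} Take $C_1=\{1,\dots,p\}$ and $C_2=\{p+1,\dots,2p\}$. Theorem~\ref{main}, applied to both factors, gives
$$g=\frac{\prod_{j-i\ge m}(1-qy_{ij})}{\prod_{i\le p<j}(1-y_{ij})\ \prod_{c=1}^2\prod_{i,j\in C_c,\ j-i\ge\ell_c}(1-qy_{ij})},\qquad S=\sum_{i\le p<j}y_{ij}-q\sum_{\substack{i\le p<j\\ j-i\ge m}}y_{ij}.$$
If all $y_i$ equal $y\in(0,1)$ and $0<q<1/y$, then $g_0$ converges absolutely and is positive. As $p\to\infty$ and $q\to1/y$, the value of $S$ tends to
$$\sum_{d\ge1}dy^d-\sum_{d\ge m}dy^{d-1}=\sum_{d=1}^{m-2}dy^d-\frac{y^{m-1}}{1-y}.$$
This is negative for $y$ close to $1$. Fix such a $y$, and then take $p$ large and $q$ close to $1/y$.
\end{proof}
\begin{example}
Let $\lie g=\lie{sl}_6$, $m=2$, $\widehat\lambda=(5,4,2,1)$ and $\widehat\mu=(6,4,2,0)$. This pair is separated, and we need the coefficient of $y_1y_2y_3$ in $g$. The coefficient of $D(2,\omega_2+\omega_4)$ in the character of $V(\omega_2+\omega_5)*V(\omega_1+\omega_4)$ has the value $-1$ at $q=1$. Its coefficient in the character of $W_{\rm loc}(\omega_4+\omega_5)\otimes W_{\rm loc}(\omega_1+\omega_2)$ is $1+q-q^2$.
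\end{example}

\section{Proof of Theorem~\ref{main}}\label{sec5}
We compute the character of $M_k(\lambda)$, show that this module is cyclic, and then identify it by evaluating at a single matrix.

\subsection{}
For a weight $\eta$ let $\cL(\eta)=G\times^B\bc_{-\eta}$, so that $H^0(G/B,\cL(\eta))=V_G(\eta)^*$ when $\eta$ is dominant. We use the same symbol for the pullback of this line bundle to
$$Z_k=G\times^B\lie p_k\subset G/B\times\lie p.$$
The projection $Z_k\to\lie p$ is projective. For dominant $\gamma$ we set
$$\Gamma_k(\gamma)=H^0(Z_k,\cL(\gamma)).$$
This is a finitely generated graded $\bc[\lie p]$--module with a compatible action of $G$, and its degree zero part is $V_G(\gamma)^*$. The geometric input is the following theorem, which we prove in Section~\ref{sec6}.
\begin{thm}\label{geom}
Let $k\ge1$ and let $\gamma$ be a dominant weight of $G$.
\begin{enumerate}
\item We have $H^j(Z_k,\cL(\gamma))=0$ for $j>0$.
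\item The multiplication map $\bc[\lie p]\otimes V_G(\gamma)^*\to\Gamma_k(\gamma)$ is surjective.
\end{enumerate}
\end{thm}

\subsection{}\label{cyclic}
A $G$--invariant $\cF$--valued section of $\cL(\widehat\lambda)$ on $Z_k$ is determined by its restriction to the fibre $\lie p_k$ over the base point of $G/B$. This gives
\begin{equation}\label{invariants}
M_k(\lambda)=\big(\cF\otimes\Gamma_k(\widehat\lambda)\big)^G.
\end{equation}
\begin{prop}
For every $k\ge1$ we have $\ch_qM_k(\lambda)=\langle K_k\rangle_{\widehat\lambda}$ and $M_k(\lambda)=\mathbf U(\lie g[t])v_\lambda$.
\end{prop}
\begin{proof}
Put $\gamma=\widehat\lambda$. The degree $d$ part of the direct image of $\cL(\gamma)$ under $Z_k\to G/B$ is filtered by the line bundles $\cL(\gamma+\beta)$, one for each way of writing a weight $\beta$ as an unordered sum of $d$ elements of $\Sigma_k$. By Theorem~\ref{geom}(1) and Bott's theorem, the graded multiplicity of $V_G(\nu)^*$ in $\Gamma_k(\gamma)$ is therefore $\lie m^k_{\nu,\gamma}(q)$. The character formula follows from \eqref{invariants}, \eqref{skewhowe} and Lemma~\ref{triang}.

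For the second claim, identify $V_G(\gamma)$ with the $G$--submodule of $\cF$ generated by $v_\lambda$. Taking $G$--invariants is exact, so Theorem~\ref{geom}(2) and \eqref{invariants} show that every $f\in M_k(\lambda)$ has the form
$$f(X)=\varphi(X)v_\lambda$$
for a $G$--equivariant polynomial map $\varphi:\lie p\to\operatorname{Hom}(V_G(\gamma),\cF)$. Extending $\varphi(X)$ by zero on a $G$--stable complement, we may assume that $\varphi$ lies in the algebra $\mathcal A=(\bc[\lie p]\otimes\End\cF)^G$.

The Clifford filtration of $\End\cF$ induces a filtration of $\mathcal A$ with associated graded algebra $(\bc[\lie p]\otimes\bigwedge E)^G$. By the first fundamental theorem for $GL(U)$ and $Sp(U)$ \cite[\S5.3]{GW09}, the latter is spanned by complete contractions of tensors. Such a contraction is a product of closed loops and open chains. A loop gives a function $\tr X^s$ with $s\ge1$. A chain joins two factors from $E$ through a power $X^s$ with $s\ge0$, and gives a map $X\mapsto a\otimes X^s$ with values in $\bigwedge^2E=\lie{so}(E)$. Here $a\in\lie{gl}_n$ in type $A$. In type $C$ we have $a\in\lie{sp}_{2n}$, because $X^s$ is self--adjoint. These elements generate the associated graded algebra, and so they generate $\mathcal A$.

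On $\lie p_k$ the traces vanish. In type $A$, the operators $1\otimes X^s$ commute with $\lie g[t]$. For $X\in\lie p_k$ they kill the highest weight vector $v_\lambda$ if $s\ge1$, and they rescale it if $s=0$. Hence $f\in\mathbf U(\lie g[t])v_\lambda$.
\end{proof}

\subsection{}\label{dense}
For the rest of this section let $k=r\ell$, and let $J\in\End U$ be the shift $Ju_i=u_{i-k}$, where $u_i=0$ for $i\le0$. In type $C$ the integer $k$ is even, so $J$ is self--adjoint for \eqref{form}. Thus $J\in\lie p_k$ in both types.
\begin{lem}
The $B$--orbit of $J$ is dense in $\lie p_k$.
\end{lem}
\begin{proof}
It suffices to prove $[\lie b,J]=\lie p_k$, where $\lie b$ is the Lie algebra of $B$. Let $E_{ij}$ denote the matrix units. For $d\ge0$ we have
$$\Big[\sum_ic_iE_{i,i+d},\,J\Big]=\sum_{i=1}^{N-d-k}(c_i-c_{i+k})E_{i,i+d+k},$$
and the differences $c_i-c_{i+k}$ can be chosen freely. Hence every $X\in\lie p_k$ equals $[T,J]$ for some upper triangular matrix $T$. This settles type $A$. In type $C$, write $T=T_-+T_+$ with $T_-\in\lie b$ skew and $T_+$ self--adjoint. Then $[T_-,J]$ is self--adjoint and $[T_+,J]$ is skew, so $X=[T_-,J]$.
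\end{proof}

\subsection{}\label{fock}
The module $\cF_J$ is a truncation of a fermionic Fock space.
\begin{lem}
The $\lie g[t]$--submodule of $\cF_J$ generated by $v_\lambda$ is isomorphic to $D(\ell,\lambda)$, with $v_\lambda$ corresponding to the generator.
\end{lem}
\begin{proof}
Let $\widetilde U$ have basis $u_i$, $i\in\bz$, and let $t$ act by $tu_i=u_{i-k}$. In type $C$ extend the form by the formula \eqref{form}. Put $\widetilde H=\bc^n\otimes\widetilde U$ and $\widetilde E=\widetilde H\oplus\widetilde H^*$, with the restricted dual. As in Section~\ref{howe}, the loop algebra $\lie g[t,t^{-1}]$ acts on $\widetilde E$ by skew operators.

Let $\mathbb F$ be the span of the semi--infinite exterior products of the vectors $e_c\otimes u_i$ which contain all those with $i\ll0$ and none with $i\gg0$. It is a module for the Clifford algebra of $\widetilde E$. By the standard fermionic construction \cite{Fr82,Ha89}, normal ordering lifts the action on $\widetilde E$ to an action of $\widehat{\lie g}$ on $\mathbb F$, and $\mathbb F$ is a direct sum of irreducible integrable highest weight modules of level $k/r=\ell$.

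Embed $\cF$ in $\mathbb F$ by multiplying with all $e_c\otimes u_i$, $i\le0$. The image is the common kernel of the isotropic subspace $I\subset\widetilde E$ spanned by the $e_c\otimes u_i$ with $i\le0$ and the dual basis vectors $(e_c\otimes u_i)^*$ with $i>N$. (In type $C$ this is the sum of the spaces $\bc^{2n}\otimes u_i$ with $i\le0$.) The subspace $I$ is $\lie g[t]$--stable, and $I^\perp/I$ is $E$ with $t$ acting through $J$. So $\lie g[t]$ preserves $\cF\subset\mathbb F$, and this action has the same commutators with $E$ as the action on $\cF_J$. Since $E$ generates $\End\cF$, the two actions differ by a character of $\lie g[t]$. As $\lie g[t]$ is perfect, they coincide.

For $\nu\in\bz^n$ let $v_\nu\in\mathbb F$ be the exterior product of all $e_c\otimes u_i$ with $i\le N-L+\nu_c$. For $\nu=\lambda$ this is our vector $v_\lambda$, up to sign. The line $\bc v_\nu$ is the common kernel of a maximal isotropic subspace $I_\nu\subset\widetilde E$. The standard lift of a simple reflection $s$ of $\widehat{\lie g}$ carries $I_\nu$ to $I_{s\nu}$, and hence $\bc v_\nu$ to $\bc v_{s\nu}$. Here the finite Weyl group acts on $\bz^n$ as usual, and
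$$s_0\nu=(\nu_n+\ell,\nu_2,\dots,\nu_{n-1},\nu_1-\ell)\ \text{ in type }A,\qquad s_0\nu=(2\ell-\nu_1,\nu_2,\dots,\nu_n)\ \text{ in type }C.$$
The orbit of $\lambda$ contains a vector $\nu$ with $\nu_1\ge\cdots\ge\nu_n\ge\nu_1-\ell$ in type $A$, and with $\ell\ge\nu_1\ge\cdots\ge\nu_n\ge0$ in type $C$. These inequalities say that the simple root vectors of $\widehat{\lie g}$ preserve $I_\nu$, so $v_\nu$ is a highest weight vector. Therefore $v_\lambda$ is an extremal weight vector in an irreducible module of level $\ell$. Its weight for $\lie g$ is $\lambda$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Evaluation at $J$ is a homomorphism of $\lie g[t]$--modules $M_k(\lambda)\to\cF_J$. An equivariant map vanishing at $J$ vanishes on the orbit of $J$, so evaluation is injective by Lemma~\ref{dense}. By Proposition~\ref{cyclic} its image is generated by $v_\lambda$, and by Lemma~\ref{fock} this image is $D(\ell,\lambda)$. The resulting isomorphism matches the two generators of degree zero, so it is graded. This proves (1), and (2) now follows from Proposition~\ref{cyclic}.\hfill\qed

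\section{Proof of Theorem~\ref{geom}}\label{sec6}
We prove part (1) by computing a canonical bundle, as in the work of Broer \cite{Br93} and Panyushev \cite{Pa10}. In type $A$ this part is also a special case of the vanishing theorem of \cite{Ka23}. Part (2) is proved by induction on $k$. Its first case, $k=1$, is due to Broer in type $A$.

\subsection{}
We use three known results. In the first two, $S$ is an affine variety.
\begin{itemize}
\item[(KV)] Let $Z\to Y$ be a projective birational morphism with $Z$ smooth and $Y$ projective over $S$. If $\mathcal N$ is the pullback to $Z$ of a line bundle on $Y$ that is ample over $S$, then $H^j(Z,\omega_Z\otimes\mathcal N)=0$ for $j>0$. This is a case of Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87}.
\item[(AF)] Let $(Y,\Delta)$ be a log canonical pair with $Y$ projective over $S$, and let $C$ be a log canonical centre with its reduced structure. If $C$ is minimal for inclusion, then $C$ is normal. If $A$ is a Cartier divisor such that $A-(K_Y+\Delta)$ is ample over $S$, then $H^0(Y,\mathcal O_Y(A))\to H^0(C,\mathcal O_C(A))$ is surjective. This is due to Ambro and Fujino \cite{Am03}, \cite[Theorems 9.1 and 11.1]{Fu11}.
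\item[(W)] Suppose that $H^j(Z_k,\cL(\gamma))=0$ for $j>0$, and put $\xi=G\times^B(\lie p/\lie p_k)^*$. Then the space of minimal generators of the $\bc[\lie p]$--module $\Gamma_k(\gamma)$ is isomorphic, as a $G$--module, to $\bigoplus_jH^j(G/B,\bigwedge^j\xi\otimes\cL(\gamma))$. This comes from the Koszul resolution of $Z_k$ in $G/B\times\lie p$; see \cite[Theorems 5.1.2 and 5.4.1]{We03}.
\end{itemize}

\subsection{}\label{kappa}
Let $\kappa_k$ be the sum of the positive roots that are not in $\Sigma_k$. Since $Z_k$ is a vector bundle over $G/B$ whose fibre has the weights $\Sigma_k$, we have
\begin{equation}\label{canonical}
\omega_{Z_k}\cong\cL(-\kappa_k).
\end{equation}
\begin{lem}
The weight $\kappa_k$ is dominant. It pairs positively with every simple coroot $\alpha_i^\vee$ with $i<k$, and in type $C$ also with $\alpha_L^\vee$.
\end{lem}
\begin{proof}
The weights of the matrix positions $(i,j)$ with $0<j-i<k$ add up to $\sum_{i=1}^Na_i\epsilon_i$, where
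$$a_i=\min\{k-1,N-i\}-\min\{k-1,i-1\}.$$
The sequence $(a_i)$ is weakly decreasing, and $a_i>a_{i+1}$ for $i<k$. In type $A$ the above sum is $\kappa_k$, and we are done.

In type $C$ the sum equals $2\sum_{i\le L}a_i\epsilon_i$. It counts each short positive root of height less than $k$ twice, and each long root $2\epsilon_i$ of height $N+1-2i<k$ once. Since $\kappa_k$ contains all long positive roots, we get
$$\kappa_k=\sum_{i=1}^L(a_i+b_i)\epsilon_i,\qquad b_i=\begin{cases}2&\text{if }N+1-2i\ge k,\\1&\text{otherwise.}\end{cases}$$
The sequence $(b_i)$ is weakly decreasing, and $a_L+b_L\ge1$ because $a_L\ge0$.
\end{proof}
\begin{rem}
For an orthogonal Lie algebra $\lie g$ one can define $M_k(\lambda)$ in a similar way, with $G$ orthogonal and $\lie p\cong S^2U$. The corresponding weight $\kappa_k$ is then not dominant in general, and the argument below does not apply.
\end{rem}

\subsection{}\label{birational}
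A point of $G/B$ is a flag $U_1\subset\cdots\subset U_L$ with $\dim U_i=i$, where $U_L=U$ in type $A$ and $U_L$ is Lagrangian in type $C$. For a dominant weight $\eta$, let $G/P_\eta$ be the partial flag variety that records the $U_i$ with $\langle\eta,\alpha_i^\vee\rangle>0$. Then $\cL(\eta)$ is the pullback of an ample line bundle on $G/P_\eta$.
\begin{lem}
Let $\gamma$ be dominant, let $k'\ge k$, and put $P=P_{\gamma+\kappa_{k'}}$. Then the projective morphism $Z_k\to G/P\times\lie p$ is birational onto its image.
\end{lem}
\begin{proof}
By Lemma~\ref{kappa}, the image of a point $(U_\bullet,X)\in Z_k$ determines $X$, the space $U_L$, and the spaces $U_i$ with $i<k$. If $k\ge L$, it determines the whole point. Suppose $k<L$. We have $XU_j\subset U_{j-k}$ for $k\le j\le L$, where $U_0=0$. On a dense open subset of $Z_k$ the kernel of $X|_{U_L}$ has dimension $k$. There, by comparing dimensions,
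$$U_j=\{u\in U_L:Xu\in U_{j-k}\}\qquad(k\le j\le L).$$
This recovers the flag recursively. So the morphism is generically injective, and therefore birational onto its image.
\end{proof}
Part (1) of Theorem~\ref{geom} follows. Indeed, $\cL(\gamma)\cong\omega_{Z_k}\otimes\cL(\gamma+\kappa_k)$ by \eqref{canonical}, and the lemma with $k'=k$ allows us to apply (KV) with $S=\lie p$.

\subsection{}\label{base}
We turn to part (2), beginning with $k=1$.
\begin{lem}
The $\bc[\lie p]$--module $\Gamma_1(\gamma)$ is generated in degree zero.
\end{lem}
\begin{proof}
The non--zero weights of $(\lie p/\lie p_1)^*$ are the short positive roots, each occurring once. So $\bigwedge^j\xi\otimes\cL(\gamma)$ is filtered by line bundles $\cL(\gamma-\sigma)$, where $\sigma$ is a sum of distinct positive roots. By (W) and Bott's theorem, if $V_G(\nu)^*$ occurs among the minimal generators, then
$$\nu+\rho=w\gamma+w(\rho-\sigma)$$
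for some $w\in W$ and some such $\sigma$. The weight $\rho-\sigma$ has the form $\frac12\sum_{\alpha>0}\pm\alpha$, and so does $w(\rho-\sigma)$. Hence $w(\rho-\sigma)\preceq\rho$. Since also $w\gamma\preceq\gamma$, we get $\nu\preceq\gamma$.

On the other hand, a part of $\Gamma_1(\gamma)$ of positive degree is the space of sections of a bundle on $G/B$ filtered by line bundles $\cL(\gamma+\beta)$ with $\beta\succeq0$ and $\beta\ne0$. Each of its constituents $V_G(\nu)^*$ therefore satisfies $\nu\succeq\gamma$ and $\nu\ne\gamma$. So there are no minimal generators of positive degree.
\end{proof}

\subsection{}
Restriction of sections to $Z_{k+1}\subset Z_k$ is $\bc[\lie p]$--linear and is the identity in degree zero. In view of Lemma~\ref{base}, the next proposition therefore completes the proof of Theorem~\ref{geom} by induction on $k$.
\begin{prop}
For $k\ge1$ and dominant $\gamma$, the restriction map $\Gamma_k(\gamma)\to\Gamma_{k+1}(\gamma)$ is surjective.
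\end{prop}
\begin{proof}
We may assume that $\Sigma_k\ne\Sigma_{k+1}$. The unipotent radical of $B$ acts trivially on $\lie p_k/\lie p_{k+1}$. Hence, for each short root $\alpha$ of height $k$, the $\alpha$--coordinate on $\lie p_k$ defines a section of $\cL(-\alpha)$ on $Z_k$. Let $D_\alpha$ be its zero locus and put $\Delta=\sum_\alpha D_\alpha$. This is a divisor with simple normal crossings. Every intersection of its components is a vector subbundle of $Z_k$, and the intersection of all of them is $Z_{k+1}$. By \eqref{canonical},
\begin{equation}\label{logcanonical}
\mathcal O_{Z_k}(K_{Z_k}+\Delta)\cong\cL(-\kappa_{k+1}).
\end{equation}

Let $P=P_{\gamma+\kappa_{k+1}}$ and let $Y$ be the normalization of the image of $Z_k$ in $G/P\times\lie p$. Then $Y$ is projective over $\lie p$, and the induced morphism $\pi:Z_k\to Y$ is birational by Lemma~\ref{birational}. The weights $\gamma$ and $\kappa_{k+1}$ are both dominant, so each of them is a character of $P$. Thus $\cL(\gamma)$ and $\cL(\kappa_{k+1})$ are the pullbacks of Cartier divisors $A$ and $A'$ on $Y$, and $A+A'$ is ample over $\lie p$.

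By \eqref{logcanonical} we can choose the canonical divisor of $Z_k$ so that $K_{Z_k}+\Delta=-\pi^*A'$. Put $\Delta_Y=\pi_*\Delta$. Pushing forward gives $K_Y+\Delta_Y=-A'$, and therefore
$$K_{Z_k}+\Delta=\pi^*(K_Y+\Delta_Y).$$
So $(Y,\Delta_Y)$ is log canonical, and its log canonical centres are the images of the intersections of components of $\Delta$. All of them contain the centre $C=\pi(Z_{k+1})$. Hence $C$ is minimal, and it is normal by (AF).

Lemma~\ref{birational}, applied to $Z_{k+1}$ with $k'=k+1$, shows that the projective morphism $Z_{k+1}\to C$ is birational. Since $Y$ and $C$ are normal, we obtain
$$\Gamma_k(\gamma)=H^0(Y,\mathcal O_Y(A)),\qquad\Gamma_{k+1}(\gamma)=H^0(C,\mathcal O_C(A)).$$
Finally, $A-(K_Y+\Delta_Y)=A+A'$ is ample over $\lie p$, so the restriction map is surjective by (AF).
\end{proof}

\end{document}
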